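# The Exact Radius of Electroweak Symmetry Restoration Around a Superconducting String in the Two-Higgs Doublet Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the region of restored electroweak symmetry in the classical ground state around a string carrying a large hypercharge current $I$. The two-doublet potential may be any strictly stable one with a neutral vacuum. All gauge fields are kept and no ansatz is made. We prove that the radius is $g'I/4\pi h_c$, where $h_c$ is the larger of two explicit constants, with relative error $O(I^{-1/2})$. Earlier two-doublet work found only one of these constants, and the measured Higgs boson selects the other. In that case the error is $O(I^{-2/3})$, the Higgs density rises linearly outside the restored region, and we obtain the CP-violating phase with which it appears.

## 1. Introduction

The magnetic field of a superconducting cosmic string [1] can restore the electroweak symmetry far outside the core [2,3]. The volume of this region, and the CP-violating phase at its edge, enter models of string-mediated baryogenesis [4]. Such models fail for ordinary strings [5], but that analysis leaves the superconducting case open.

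Perkins and Davis [3] estimated the radius for one Higgs doublet. Trodden [6] extended their estimate to two doublets by assuming equal expectation values, no charged $W$ fields, a common thin-wall profile and a step in the relative phase.

For one doublet more is known. Ambjørn, Nielsen and Olesen showed that $W$ bosons condense around the string [2], and Ambjørn and Olesen found that a uniform field restores the symmetry at a strength set by $m_H^2$ [7]. This threshold is supported by a small-amplitude expansion [8], by linear stability [9] and by lattice simulations [10]. Related restored regions occur in current-carrying electroweak vortices [11]. The rigorous results we know of concern uniform fields, either at $m_H=m_Z$ [12] or near the onset of $W$ condensation [13]. None of this work controls the global energy minimum around a string or gives the threshold for a general two-doublet potential.

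Here we do both. Let $-\mu^2$ be the lowest eigenvalue of the Higgs mass matrix at the origin, let $V_0$ be the depth of the potential, and put $G^2=g^2+g'^2$. We prove that at large current the radius is

$$
r_0=\frac{g'I}{4\pi\,\max\left(\mu^2,\;G\sqrt{V_0/2}\right)} .\tag{1.1}
$$

Our starting point is Bogomolny's method [14], which was applied to the one-doublet theory in Refs. 7 and 8 and to the phase diagram of a one-component superconductor by Dutour [15]. We add two ingredients. One is an inequality that holds without error terms in the field of a line current. The other is a truncation of the Higgs fields that removes the usual restrictions on the quartic couplings. For related estimates in Abelian superconductors with a varying field and large Ginzburg–Landau parameter, see Ref. 16.

Section 2 defines the model and reduces it to two dimensions. Section 3 proves (1.1), with error bounds. Section 4 evaluates it in the standard model and for the potential of Ref. 6, and Section 5 concludes.

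## 2. The Model

We neglect fermions and treat the string as a straight line carrying a fixed hypercharge current $I$. Write $\Phi=(\Phi_1,\Phi_2)$ and $n=|\Phi|^2=\sum_i\Phi_i^\dagger\Phi_i$. Measured from the origin, the potential is

$$
U=-Q+V_4,\qquad Q=\sum_{i,k}M_{ik}\Phi_i^\dagger\Phi_k .\tag{2.1}
$$

Here $M$ is Hermitian with largest eigenvalue $\mu^2>0$, and $V_4$ is any gauge-invariant quartic form with $V_4\ge\lambda_0n^2$ for some $\lambda_0>0$. We assume that the minimum, $-V_0$, is attained at a neutral point $\Phi_{\rm vac}$, where both doublets have only lower components. Define

$$
h_1=G\sqrt{V_0/2},\quad h_2=\mu^2,\quad h_c=\max(h_1,h_2),\quad j=\frac{g'I}{4\pi},\quad r_0=\frac{j}{h_c}.\tag{2.2}
$$

We call $h_1\ge h_2$ *case I* and $h_2>h_1$ *case II*.

We use cylindrical coordinates with $0<r<R$ and $z$ of period $L$, and impose no condition at either end of the radial interval. The static energy at fixed current is

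$$
E=\int d^3x\left[\tfrac12|\mathcal B-\mathcal H|^2+\tfrac12|\mathcal W^a|^2+|D\Phi|^2+U\right].\tag{2.3}
$$

Here $\mathcal B$ and $\mathcal W^a$ are the hypercharge and $SU(2)$ magnetic fields, and $\mathcal H$ is the azimuthal field of magnitude $I/2\pi r$. The covariant derivative is $D_k=\partial_k-iA_k$, with $A_k=\frac12(g'B_k+g\tau^aW^a_k)$. The symmetric state, with $\Phi=0$, $\mathcal W^a=0$ and $\mathcal B=\mathcal H$, has $E=0$. A *ground state* is a global minimizer of $E$.

Choose the gauge $A_r=0$ and write $A=A_z$. With a suitable orientation of the $z$-axis,

$$
F\equiv\partial_rA=\frac jr+\beta+f^a\tau^a,\qquad \rho\equiv\frac{2\beta^2}{g'^2}+\frac{2f^af^a}{g^2},\tag{2.4}
$$

where $\rho$ is the azimuthal part of the magnetic terms in (2.3). From now on, integrals with no stated measure use $r\,dr\,dz$, and $|D\Phi|^2=|\partial_r\Phi|^2+|D_z\Phi|^2$. Set

$$
\mathcal E=\int\big[\rho+e(\Phi)\big],\qquad e(\Phi)=|D\Phi|^2+U(\Phi).\tag{2.5}
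$$

The omitted terms are non-negative, so $E\ge\int\mathcal E\,d\varphi$. Equality holds for $\varphi$-independent fields with $A_\varphi=0$. Hence almost every slice $\varphi={\rm const}$ of a ground state minimizes $\mathcal E$, and it suffices to study minimizers of $\mathcal E$. We admit all finite-energy fields for which $A$, $\partial_rA$, $\partial_r\Phi$ and $D_z\Phi$ are locally square integrable. Three preliminary facts are needed.

First, $\mathcal E$ is invariant under $U(2)$ transformations depending only on $z$. On any one circle $r={\rm const}$, such a transformation turns $A-j\log r$ into a constant matrix of norm at most $\pi/L$, given by a logarithm of its holonomy.

Second, a minimizer exists. Along a minimizing sequence $\int(\rho+|D\Phi|^2+n^2)$ is bounded. Fixing the gauge on one circle then bounds $A$ in $L^2_{\rm loc}$, and hence $\partial_z\Phi=D_z\Phi+iA\Phi$ in $L^{4/3}_{\rm loc}$. By Rellich's theorem, along a subsequence $\Phi$ converges strongly and $A$ weakly in $L^2_{\rm loc}$, so $A\Phi$ converges as a distribution. The positive terms are lower semicontinuous, and $\int Q$ converges because $\int n^2$ is bounded.

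Third, for $n_c>0$ define the truncated field

$$
\Psi=\Phi\,\min\left(1,\sqrt{n_c/n}\right),\qquad N=|\Psi|^2=\min(n,n_c).\tag{2.6}
$$

Projection onto a ball does not increase distances and commutes with gauge transformations, so $|D\Psi|\le|D\Phi|$. Beyond $n_{\max}=\mu^2/2\lambda_0$, $U$ increases strictly along every ray in field space. Truncating at this level shows that every minimizer has $n\le n_{\max}$.

## 3. The Fields Around the String

We first bound from below the energy of a Higgs field confined to a cylindrical shell. We then cut such a shell out of a minimizer and replace it by a trial configuration. Comparing the two energies locates the edge of the restored region from both sides.

**Lower bounds.** Let $S$ be a shell or solid cylinder with outer radius $r_1<R$, and let $\Phi$ be any admissible field vanishing outside $S$. Put $X=r\Psi$. Integrating by parts, and using $AX=i(D_zX-\partial_zX)$ and ${\rm Im}\int\partial_rX^\dagger\partial_zX\,dr\,dz=0$, we find

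$$
\int X^\dagger FX\,dr\,dz=2\,{\rm Im}\int\partial_rX^\dagger D_zX\,dr\,dz
\le\int\left[\frac r{r_1}|\partial_rX|^2+r_1r|D_z\Psi|^2\right]dr\,dz .
$$

The axis contributes nothing, since $\Psi$ is bounded and a cutoff at $r\sim a$ costs only $O(\int_{r<2a}|D_z\Psi|)$. A second integration by parts gives

$$
\int r|\partial_rX|^2dr\,dz=\int\left[r^3|\partial_r\Psi|^2-r|\Psi|^2\right]dr\,dz\le r_1^2\int|\partial_r\Psi|^2 .
$$

Therefore

$$
\int|D\Phi|^2\ge\int|D\Psi|^2\ge\int\frac r{r_1}\Psi^\dagger F\Psi .\tag{3.1}
$$

By the Cauchy–Schwarz inequality, for every $t>0$,

$$
|\Psi^\dagger(\beta+f^a\tau^a)\Psi|\le G\sqrt{\rho/2}\;N\le t\rho+\frac{G^2}{8t}N^2 .
$$

Inserting (2.4) into (3.1), we obtain, for any truncation level,

$$
\int_S\left[t\rho+|D\Phi|^2\right]\ge\int_S\left[\frac j{r_1}N-\frac{G^2}{8t}N^2\right].\tag{3.2}
$$

To include the potential, take $n_c=4th_c/G^2$ and define $\sigma=N/n_c$ and $\Delta=2th_c^2/G^2-V_0$. Then, pointwise,

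$$
h_cN-\frac{G^2}{8t}N^2+U\ \ge\ (1-\sigma)(h_cn-Q)+\sigma^2\Delta .\tag{3.3}
$$

For $n\ge n_c$ this just says $U\ge-V_0$. For $n<n_c$, fix a ray in field space. Along it the left side divided by $n$ is an affine function of $n$. This function equals $h_c-Q/n$ at $n=0$ and is at least $\Delta/n_c$ at $n=n_c$, so linear interpolation gives (3.3).

At $t=1$, the first term on the right of (3.3) is non-negative because $h_c\ge h_2$, and the second because $h_c\ge h_1$. This is why only two numbers from the potential enter $r_0$. We draw three consequences.

Suppose $r_1\le r_0$. Take $n_c=4h_c/G^2$ and $\Gamma=h_cN-G^2N^2/8$, so that $\Gamma\ge h_cN/2$ and, by (3.3), $\Gamma+U\ge0$. With $t=r_1/r_0$, the integrand on the right of (3.2) is $\Gamma/t$. Hence

$$
\int_S[\rho+e(\Phi)]\ge\left(1-\frac{r_1}{r_0}\right)\int_S\left[\rho+\tfrac12h_cN\right].\tag{3.4}
$$

Thus, at any current, no Higgs field confined within $r_0$ can lower the energy of the symmetric state.

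If instead $r_1\ge r_0$, the choice $t=1$ gives

$$
\int_S[\rho+e(\Phi)]\ge-h_c\left(1-\frac{r_0}{r_1}\right)\int_Sn .\tag{3.5}
$$

From here to the end of the section we use units with $h_c=1$, so that $j=r_0$. We take $r_0$ large, $R\ge4r_0$ and $L\ge\delta$, where

$$
\delta=r_0^{1/2}\ \ \text{(case I)},\qquad\delta=r_0^{1/3}\ \ \text{(case II)} .
$$

The letters $c$ and $C$ denote positive constants depending only on $g$, $g'$ and the potential.

The third consequence applies in case II. Choose $t=h_1/h_2<1$, which makes $\Delta=2h_1(h_2-h_1)/G^2$ positive. Define

$$
p=\mu^2n-Q\ge0,\qquad P=\rho+p+n^2 .
$$

For fields with $n\le n_{\max}$ we have $cn\le N\le n$ and $p\le(1-\sigma)p+C\sigma^2$. Equations (3.2) and (3.3) then give, for any $r_1$,

$$
\int_S[\rho+e(\Phi)]\ge c\int_SP+\left(\frac{r_0}{r_1}-1\right)\int_SN .\tag{3.6}
$$

**Cutting a minimizer.** Now let $(A,\Phi)$ minimize $\mathcal E$. Let $\chi(r)$ and $\bar\chi(r)$ be the cosine and sine of an angle that changes linearly between $0$ and $\pi/2$ across layers of width $\ell$. Since $\chi^4+\bar\chi^4\le1$,

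$$
e(\chi\Phi)+e(\bar\chi\Phi)\le e(\Phi)+\frac{\pi^2}{4\ell^2}\,n ,
$$

with the last term present only in the layers.

First take $\chi=1$ for $r\le s$ and $\chi=0$ for $r\ge s+\ell$. Replace $\Phi$ by $\bar\chi\Phi$, and for $r<s$ replace $A$ by $A(s,z)+j\log(r/s)$, which has $\rho=0$. The energy cannot decrease, so

$$
\int_{r<s}\rho+\int e(\chi\Phi)\le C\ell^{-2}\int_{s<r<s+\ell}n .\tag{3.7}
$$

Next take a shell $S=\{a<r<b\}$ with $b-a\ge6\ell$ and $\ell\le L$. Removing a layer of width $\ell$ from each side gives $S'$, and removing another gives $S''$. Write $\partial S=S\setminus S'$, and let $\chi=1$ on $S'$ and $\chi=0$ outside $S$.

We build a competitor as follows. Outside $S'$ use $(A,\bar\chi\Phi)$. On $S''$ use any trial configuration, of energy $\tilde{\mathcal E}$, whose Higgs field vanishes at both ends. In the two gaps set $\Phi=0$. At each gap in turn, gauge transform the fields inside and outside it separately, so that $A-j\log r$ has norm at most $\pi/L$ on both edges, and interpolate this matrix linearly. The gaps then have $\rho\le C(L\ell)^{-2}\le C\ell^{-4}$. Minimality gives

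$$
\int_{S'}\rho+\int_Se(\chi\Phi)\le\tilde{\mathcal E}+C\ell^{-2}\int_{\partial S}n+CLb\,\ell^{-3}.\tag{3.8}
$$

In particular, take $\ell=1$ and the symmetric trial state, for which $\tilde{\mathcal E}=0$. Since $e\ge-V_0$ and $n\le n_{\max}$,

$$
\int_{s<r<s+1}\rho\le CLs\qquad(4\le s\le R-5).\tag{3.9}
$$

Below, we repeatedly add the integral of $\rho$ over the layers to both sides of (3.7) or (3.8), and then apply one of (3.4)–(3.6) to $\chi\Phi$.

**The interior in case I.** Let $Y(s)=\int_{r<s}(\rho+n)$. Equations (3.4) and (3.7), with $\ell=1$, give

$$
c\left(1-\frac{s+1}{r_0}\right)Y(s)\le Y(s+1)-Y(s)\qquad(s+1\le r_0).
$$

At $s=r_0-\delta$ the right side is at most $CLr_0$, by (3.9). Thus $Y(r_0-\delta)\le CLr_0^{3/2}$, and (3.9) extends this bound to $Y(r_0)$. For $d\ge\delta$, each unit step between $r_0-d$ and $r_0-d/2$ multiplies $Y$ by at least $1+cd/r_0$. Hence, for all $0\le d<r_0$,

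$$
Y(r_0-d)\le CLr_0^{3/2}\,e^{-c(d/\delta)^2}.\tag{3.10}
$$

**The interior in case II.** We first show that, for $r_0/2\le s\le R/2$,

$$
\int_{|r-s|<2\delta}P\le CLs\delta\,\epsilon^2,\qquad\epsilon=\max\left(1-\frac{r_0}s,\ \delta^{-2}\right).\tag{3.11}
$$

Let $S_k=\{|r-s|<k\delta\}$ and $y_k=(Ls\delta)^{-1}\int_{S_k}P$. The outer radius of $S_k$ obeys $1-r_0/r_1\le\epsilon+4k\delta^{-2}\le5k\epsilon$. For $3\le k\le\delta$, equations (3.6) and (3.8), with $\ell=\delta$ and $\tilde{\mathcal E}=0$, give

$$
c\int_{S_{k-1}}P\le\int_{\partial S_k}\rho+Ck\epsilon\int_{S_k}n+CLs\delta^{-3}.
$$

Using $Ck\epsilon n\le\frac c2n^2+C'k^2\epsilon^2$, we get $y_{k-1}\le C(y_k-y_{k-1})+Ck^3\epsilon^2$. As in the standard hole-filling argument, this rearranges to

$$
y_{k-1}\le\gamma y_k+Ck^3\epsilon^2
$$

with a constant $\gamma<1$. Iterate down from $k=\lfloor\delta\rfloor$, where $y_k\le C\delta$ by (3.9). The result is $y_2\le C\delta\gamma^\delta+C\epsilon^2$, which proves (3.11) because $\epsilon^2\ge\delta^{-4}$.

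Now let $Y_\eta(s)=\int_{r<s}(\rho+\eta n)$, with $0<\eta\le\frac12$, and take $\ell=\eta^{-1/2}$. Equations (3.6) and (3.7) give

$$
cY_\eta(s)\le Y_\eta(s+\ell)-Y_\eta(s)\qquad\text{if }\ s+\ell\le(1-\eta)r_0 .\tag{3.12}
$$

First choose $\eta=\delta^{-2}$. Since $\rho+\eta n\le P+\delta^{-4}$, equation (3.11) shows that the shell $r_0-2\delta<r<r_0$ contributes at most $CL$ to $Y_\eta(r_0)$. Then (3.12) at $s=r_0-2\delta$ gives $Y_\eta(r_0)\le CL$.

For $d\ge2\delta$, choose instead $\eta=d/2r_0\ge\delta^{-2}$. The preceding bound implies $Y_\eta(r_0)\le CL\eta\delta^2$. Between $r_0-d$ and $r_0-d/2$ we may apply (3.12) $\lfloor(d/2\delta)^{3/2}\rfloor$ times. Since $Y\le Y_\eta/\eta$, we conclude that, for all $0\le d<r_0$,

$$
Y(r_0-d)\le CLr_0^{2/3}\,e^{-c(d/\delta)^{3/2}}.\tag{3.13}
$$

**The exterior.** Let $S=\{s<r<s+w\}$, with $w=K\delta$ and $r_0+w\le s\le R/2-w$. The constant $K\ge12$ will be fixed below, and $r_0$ is then taken large enough that $w\le r_0$. Write $|S|=\int_S1$, and let $\langle\cdot\rangle$ denote the average over $S$. With $\epsilon=1-r_0/s$ we have

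$$
\epsilon\ge\frac w{2r_0},\qquad1-\frac{r_0}{s+w}\le2\epsilon .
$$

Equations (3.5) and (3.8) therefore give

$$
2\epsilon\int_Sn\ge-\tilde{\mathcal E}-\int_{\partial S}\left(\rho+C\ell^{-2}n\right)-CLs\,\ell^{-3}.\tag{3.14}
$$

Our first trial state, used with $\ell=1$, is the ordinary vacuum in an electromagnetic field. Take $\tilde\Phi=\Phi_{\rm vac}$, cut off over unit distance at the ends of $S''$, and

$$
\tilde A=\frac{g^2}{G^2}(1+\tau^3)\,j\log r .
$$

Then $\tilde A\tilde\Phi=0$ and $\rho=2j^2/G^2r^2$. Away from the ends the energy density is $-2(h_1^2-r_0^2/r^2)/G^2$. For $s\ge r_0/h_1$, equations (3.9) and (3.14) yield

$$
2\epsilon\langle n\rangle\ge\frac1{G^2}\left(h_1^2-\frac{r_0^2}{s^2}\right)-\frac Cw .\tag{3.15}
$$

In case I the bracket is at least $\epsilon$, and $\epsilon w\ge K^2/2$. Thus $\langle n\rangle\ge c$ once $K$ is large. In case II, (3.15) gives $\langle n\rangle\ge c$ for $s\ge2r_0/h_1$.

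For $s<2r_0/h_1$ in case II we take $\ell=\delta$ and use a sum of Landau orbitals, in the manner of Abrikosov [17]. Fill the interval $(s+3\delta,\,s+w-3\delta)$ with radii $r_m$, at spacings between 1 and 2, such that $k_m=j\log r_m\in(2\pi/L)\mathbb Z$. This is possible because the allowed radii are $O(1/L)$ apart. Let $\omega$ be a unit eigenvector of $M$ with eigenvalue $\mu^2=1$, and let $u(x)=\max(e^{-x^2/2}-e^{-\delta^2/2},\,0)$. Set

$$
\tilde A=j\log r,\qquad\tilde\Phi_i=\alpha\,\omega_i\begin{pmatrix}0\\1\end{pmatrix}\sqrt{\frac sr}\,\sum_me^{ik_mz}\,u(r-r_m).
$$

This state has $\rho=0$, and different $m$ decouple in the quadratic terms. For $r\ge s$ we have $|k_m-j\log r|\le(1-\epsilon)|r-r_m|$. The radial gradient term is proportional to $\int(u'-u/2r)^2dr=\int(u'^2-u^2/4r^2)\,dr$. Each orbital therefore contributes at most

$$
Ls\alpha^2\!\int\!\left[u'^2+(1-\epsilon)^2x^2u^2-u^2\right]dx
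\le Ls\alpha^2\left[-\frac{\sqrt\pi}2\epsilon+Ce^{-\delta^2/2}\right]\le-\frac12Ls\alpha^2\epsilon .
$$

There are at least $cw$ orbitals, and $|\tilde\Phi|\le C\alpha$. Hence $\tilde{\mathcal E}\le(-c\alpha^2\epsilon+C\alpha^4)|S|$. Optimizing $\alpha$ gives $\tilde{\mathcal E}\le-c\epsilon^2|S|$, with $c$ independent of $K$.

By (3.11), the remaining terms on the right of (3.14) are at most $C\epsilon^2|S|/K$ in magnitude. Fixing $K$ large gives $\langle n\rangle\ge c\epsilon$. Equation (3.11) also gives $\langle n^2+p\rangle\le C\epsilon^2$, and so $\langle n\rangle\le C\epsilon$.

Finally, suppose the eigenvalue $\mu^2$ is simple. Then $p$ controls the squared norm of the part of $\Phi$ orthogonal to $\omega$, so $|\Phi_i^\dagger\Phi_k-\bar\omega_i\omega_kn|\le C\sqrt{np}$. The average of the right side is $O(\epsilon^{3/2})$. We have proved the following.

**Theorem.** *Use units with $h_c=1$. There are positive constants $c$, $C$ and $K$, depending only on $g$, $g'$ and the potential, such that the following holds for every ground state with $r_0\ge C$, $L\ge\delta$ and $R\ge4r_0$. Let $0\le d<r_0$. Let $\langle\cdot\rangle$ be the average over any shell $s<r<s+K\delta$ lying between $r_0+K\delta$ and $R/2$, and put $\epsilon=1-r_0/s$.*

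*In case I, where $\delta=r_0^{1/2}$,*

$$
\int_{r<r_0-d}\left(\rho+|\Phi|^2\right)\le CLr_0^{3/2}e^{-c(d/\delta)^2},\qquad c\le\langle|\Phi|^2\rangle\le C .\tag{3.16}
$$

*In case II, where $\delta=r_0^{1/3}$,*

$$
\int_{r<r_0-d}\left(\rho+|\Phi|^2\right)\le CLr_0^{2/3}e^{-c(d/\delta)^{3/2}},\qquad c\epsilon\le\langle|\Phi|^2\rangle\le C\epsilon .\tag{3.17}
$$

*In case II, if the largest eigenvalue of $M$ is simple with unit eigenvector $\omega$, then also*

$$
\frac{\langle\Phi_i^\dagger\Phi_k\rangle}{\langle|\Phi|^2\rangle}=\bar\omega_i\omega_k+O(\sqrt\epsilon).\tag{3.18}
$$

The edge of the restored region thus lies at $r_0+O(\delta)$. The relative error is $O(I^{-1/2})$ in case I, where the Higgs density jumps, and $O(I^{-2/3})$ in case II, where it rises linearly. The proof holds unchanged for any number of doublets.

## 4. The Standard Model and the Two-Doublet Potential

We now restore ordinary units. For one doublet, $h_1=m_Hm_Z/2$ and $h_2=m_H^2/2$, so

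$$
r_0=\frac{g'I}{2\pi\,m_H\max(m_H,m_Z)} .\tag{4.1}
$$

For $m_H<m_Z$ this is the Perkins–Davis scaling $I/m_Hm_Z$ quoted in Ref. 6. For $m_H>m_Z$ it is the radius at which $g'|\mathcal H|$ equals the Ambjørn–Olesen value $m_H^2$ [7]. The theorem establishes each estimate in its own range.

To see which case applies with two doublets, write $|\Phi_{\rm vac}|^2=v^2/2$ and define $\bar m^2=8V_0/v^2$. This is the second derivative of the potential along the canonically normalized radial direction through the vacuum. Hence

$$
\bar m^2=\sum_kc_k^2m_k^2,\qquad\sum_kc_k^2=1,
$$

where $m_k$ are the neutral scalar masses and $c_k$ their couplings to $ZZ$ relative to the standard model. We have $h_1=\bar mm_Z/2$. Stationarity in the radial direction gives $Q(\Phi_{\rm vac})=2V_0$, and so $h_2\ge\bar m^2/2$. It follows that

$$
\frac{h_2}{h_1}\ge\frac{\bar m}{m_Z},\qquad r_0\le\frac{g'I}{2\pi\bar m^2}.\tag{4.2}
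$$

If the 125 GeV boson has $c_k^2>0.54$, then $\bar m>m_Z$ whatever the other masses are. Its measured coupling is close to one [18]. At tree level, every viable model of our class is therefore in case II, with $r_0=g'I/4\pi\mu^2$.

The radius can differ from (4.1) even when the observed boson has exactly standard couplings. With $n_i=\Phi_i^\dagger\Phi_i$, take

$$
U=-\mu_1^2n_1-\mu_2^2n_2+a_1n_1^2+a_2n_2^2+a_3n_1n_2,
$$

where $a_3>2\sqrt{a_1a_2}$ and $1<\mu_2^2/\mu_1^2<\sqrt{a_2/a_1}$. The vacuum has $\Phi_2=0$ and $m_H^2=2\mu_1^2$. Yet for $m_H>m_Z$ the radius is smaller than (4.1) by the factor $\mu_1^2/\mu_2^2$, and by (3.18) it is the inert doublet that condenses at the edge.

Consider finally the potential of Refs. 6 and 19, with all $\lambda_i>0$:

$$
\begin{aligned}
V={}&\lambda_1\left(n_1-\tfrac{\nu_1^2}2\right)^2+\lambda_2\left(n_2-\tfrac{\nu_2^2}2\right)^2+\lambda_3\left(n-\tfrac{v^2}2\right)^2+\lambda_4\left(n_1n_2-|\Phi_1^\dagger\Phi_2|^2\right)\\
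&+\lambda_5\left({\rm Re}\,\Phi_1^\dagger\Phi_2-\tfrac{\nu_1\nu_2}2\cos\xi\right)^2+\lambda_6\left({\rm Im}\,\Phi_1^\dagger\Phi_2-\tfrac{\nu_1\nu_2}2\sin\xi\right)^2 .
\end{aligned}
$$

Here $v^2=\nu_1^2+\nu_2^2$, $V_0=V(0)$, and

$$
M_{ii}=\lambda_i\nu_i^2+\lambda_3v^2,\qquad M_{12}=\tfrac12\nu_1\nu_2(\lambda_5\cos\xi-i\lambda_6\sin\xi).
$$

For $\nu_1=\nu_2=\nu$, as assumed in Ref. 6, the radius in case II is

$$
r_0=\frac{g'I}{2\pi\nu^2\left[\lambda_1+\lambda_2+4\lambda_3+\sqrt{(\lambda_1-\lambda_2)^2+\lambda_5^2\cos^2\xi+\lambda_6^2\sin^2\xi}\,\right]} .\tag{4.3}
$$

Equation (3.9) of Ref. 6 gives instead $\alpha_Z/\sqrt{2V_0}$, where $\alpha_Z$ is the coefficient of $\log r$ in the $Z$ potential. In our normalization $\alpha_Z=g'I/2\pi G$, so that radius equals $j/h_1$. It is correct in case I. In case II it is too large by the factor $h_2/h_1$, which is at least $1.37$ for $\bar m=125$ GeV. The true radius falls as the inverse of the quartic couplings, whereas the earlier one falls as their inverse square root.

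In case II, (3.18) also fixes the phase of $\langle\Phi_1^\dagger\Phi_2\rangle$ at the edge:

$$
\theta_*=\arg(\lambda_5\cos\xi+i\lambda_6\sin\xi),\qquad
\tan(\xi-\theta_*)=\frac{(\lambda_5-\lambda_6)\sin\xi\cos\xi}{\lambda_5\cos^2\xi+\lambda_6\sin^2\xi}.\tag{4.4}
$$

This holds for any nonzero $\nu_1$ and $\nu_2$. The difference between the vacuum phase and the edge phase is $\xi-\theta_*$, which replaces the step of size $\xi$ assumed in Ref. 6. It vanishes when $\lambda_5=\lambda_6$, where $\xi$ can be removed by rephasing $\Phi_2$.

## 5. Conclusions

We have proved that at large current the classical ground state has restored electroweak symmetry out to the radius (1.1), and broken symmetry beyond it. The result covers all strictly stable quartic potentials with a neutral vacuum, and allows charged condensates and arbitrary spatial dependence. For the observed Higgs boson, both the radius and the phase at the edge are fixed by the mass matrix at the origin.

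The theorem concerns a straight, thin string at fixed current, without fermions or thermal and quantum fluctuations. It does not describe metastable states, and we do not claim that the widths $\delta$ are optimal.

For baryogenesis models that use the estimate of Ref. 6, two inputs change. With a standard-model-like Higgs boson, the restored volume is smaller by a factor of about $1.9$ or more. The phase difference between the edge and the vacuum is given by (4.4), and the Higgs density grows over a distance comparable to $r_0$, so the boundary cannot be treated as a thin wall.
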